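# RIGOROUS BOUNDS FOR THE BOSONIC SPECTRUM OF GRAPHENE-TYPE OPTICAL LATTICES. GAP IN THE NORMAL PHASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature spectrum of hard-core bosons with transfer integral $t$ and sublattice energies $\pm\delta$ is studied without any decoupling. For the honeycomb lattice, the gap between the particle and hole subbands is proved to satisfy

$$
\Delta\varepsilon\ge 2\Big[\delta^2-3t^2-\frac{12t^4}{(\delta+\sqrt{\delta^2+5t^2})^2}\Big]^{1/2}\qquad\text{for all }\ \delta>\frac{9t}{\sqrt{23}}\approx1.877\,t,
$$

independently of the crystal size. The random phase approximation gives $2(\delta^2-9t^2)^{1/2}$ and a gapless linear spectrum at $\delta=3t$. The exact gap at that point exceeds $4.78\,t$. An opposite estimate shows that the bound equals the exact gap up to $O(t^4/\delta^3)$. The derivation holds for any coordination number. For the square and cubic lattices, it improves the insulator criterion and the gap bound of Aizenman, Lieb, Seiringer, Solovej, and Yngvason.

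**Keywords:** optical lattice, honeycomb lattice, hard-core bosons, spectral gap, spectral density, correlation inequalities.

## 1. Introduction

Cold atoms in optical lattices realize simple models of strongly correlated particles with adjustable parameters. The transition between a superfluid and an insulator has been observed in cubic [1] and hexagonal [2] lattices. It is usually described by the Bose–Hubbard model [3], which reduces at strong repulsion to the model of hard-core bosons [4]. If the two sublattices have different energies, hard-core bosons can form an insulator at half filling. The basic characteristic of this normal phase is the gap in its spectrum.

For the honeycomb lattice, the spectrum was calculated in the random phase approximation (RPA) by Stasyuk, Dulepa, and Velychko, first in the normal phase [5] and then in the superfluid one [6]. Let $\delta=(\varepsilon_A-\varepsilon_B)/2$, let $z$ be the coordination number, and let $t$ be the transfer integral. The energy unit of work [5] is then $J(0)=2zt$. At $T=0$, with the chemical potential between the subbands, the gap found there is

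$$
\Delta\varepsilon_{\rm RPA}=2\sqrt{\delta^2-z^2t^2},\qquad z=3. \tag{1}
$$

It closes at $\delta=J(0)/2$, where a linear spectrum of the Dirac type was predicted.

Fluctuations are known to change this picture considerably. For the square and cubic lattices, quantum Monte Carlo calculations [7–9] place the transition far below $\delta=zt$. In work [9], the insulator boundary on hypercubic lattices was also expanded to the fourth order in $t/\delta$. Neither method gives a proved bound at a specified value of $t/\delta$.

The closest rigorous result belongs to Aizenman *et al.* [10]. For hypercubic lattices, they showed that

$$
\Delta\varepsilon\ge2(\delta+u-zt) \tag{2}
$$

whenever the right-hand side is positive. Here $u$ is the lowering of the ground-state energy per site caused by the hopping. The term $u$ comes from reflection positivity, and without it their criterion is the RPA condition $\delta>zt$. We know of no later improvement of (2) for this model. Convergent perturbation expansions [11, 12] establish a gap when $t/\delta$ is sufficiently small. The recent gap bounds of the Lee–Yang type [13, 14] require a longitudinal spin coupling at least as strong as the transverse one, and that coupling is absent here.

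The aim of this work is to replace (1) by a proved estimate that reaches well below $\delta=zt$. We use the exact equations for the wave-function amplitudes, as is done in the Kirkwood–Thomas [11] and coupled-cluster [15] methods. Instead of expanding or truncating these equations, we close them with an inequality obtained by switching paths between two dimer coverings. Such switching is a classical device (see, e.g., [16]). It was recently applied to the quantum XY model by Heeney, Lis, Ryan, and Ueltschi [17], who derived Simon–Lieb and Messager–Miracle-Solé inequalities.

The new step is a quadratic inequality for the pair amplitude in which the hard-core exclusion terms are kept exactly and expressed through the ground-state energy. Their sign is such that an upper bound on that energy yields a lower bound on the gap.

## 2. Model

Let $\Lambda=A\cup B$ be a finite connected bipartite lattice in which every site has $z\ge2$ distinct neighbors. It has $M=z|A|=z|B|$ bonds. We assume that the symmetries preserving $A$ and $B$ can map any bond to any other. This holds for the periodic honeycomb lattice of $L\times L$ cells, $L\ge2$, through translations and $120^\circ$ rotations about a site. It also holds for periodic hypercubic lattices with even side $L\ge4$. The letters $x,x',\dots$ denote sites of $A$, and $y,y',\dots$ sites of $B$.

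The Hamiltonian is

$$
H=-t\sum_{\langle xy\rangle}(b_x^+b_y+b_y^+b_x)+(h+\delta)\sum_xn_x+(h-\delta)\sum_yn_y , \tag{3}
$$

where $b_i$ are Pauli operators, $n_i=b_i^+b_i$, $t>0$, $\delta>0$, and $h=(\varepsilon_A+\varepsilon_B)/2-\mu$. Put $a_x=b_x$, $a_y=b_y^+$, and $\nu_i=a_i^+a_i$. Up to a constant,

$$
H=H_0+hQ,\qquad H_0=\delta\,\mathcal N-t(K+K^+), \tag{4}
$$

$$
\mathcal N=\sum_i\nu_i,\qquad K=\sum_{\langle xy\rangle}a_xa_y,\qquad Q=\sum_x\nu_x-\sum_y\nu_y .
$$

The conserved charge $Q$ is the number of bosons in excess of half filling. A basis state $|S\rangle$ is labeled by the set $S$ of sites with $\nu_i=1$. In the state $|\varnothing\rangle$, sublattice $B$ is full and sublattice $A$ is empty.

The off-diagonal elements of $H_0$ are nonpositive, and hopping connects all configurations of a given charge. By the Perron–Frobenius theorem, the lowest level $E_Q$ of $H_0$ in each sector is nondegenerate. Its eigenvector $\psi_Q$ has strictly positive components and is invariant under the symmetries above. The energies of a particle and of a hole, and the gap between the subbands, are

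$$
\omega_\pm=E_{\pm1}-E_0,\qquad \Delta\varepsilon=\omega_++\omega_- .
$$

We normalize $\psi_0(\varnothing)=1$ and $\psi_1(x)=1$ for all $x\in A$, and we introduce the pair amplitude

$$
G(x,y)=\psi_0(x,y),\qquad \Gamma=\sum_yG(x,y)=\sum_xG(x,y).
$$

By symmetry, $\Gamma$ does not depend on the site, and $G$ takes the same value $g$ on all bonds. In particular, $zg\le\Gamma$.

With $e$ running over bonds, the Schrödinger equation reads

$$
(\delta|S|-E_Q)\,\psi_Q(S)=t\sum_{e\subset S}\psi_Q(S\setminus e)+t\sum_{e\cap S=\varnothing}\psi_Q(S\cup e). \tag{5}
$$

For $S=\varnothing$, it gives

$$
E_0=-tMg,\qquad u\equiv\frac{|E_0|}{|\Lambda|}=\frac{ztg}{2}. \tag{6}
$$

## 3. Pair Amplitudes and the Energies of a Particle and a Hole

### Inequalities for the amplitudes

Regard a pair $X=(S,S')$ as a subset of two disjoint copies of $\Lambda$, called upper and lower, and put $F(X)=\langle S|e^{-\tau H_0}|S'\rangle$. Let $\triangle$ denote the symmetric difference. In Appendix A it is shown that, for any $X$, $Y$ and any $p\in X\triangle Y$,

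$$
F(X)F(Y)\le\sum_{q\in X\triangle Y,\ q\ne p}F(X\triangle\{p,q\})\,F(Y\triangle\{p,q\}). \tag{7}
$$

The function $F(S,S')$ vanishes unless $S$ and $S'$ have the same charge $Q$. In that case $F\le e^{-\tau E_Q}$, and

$$
e^{\tau E_Q}F(S,S')\to\psi_Q(S)\psi_Q(S')/\|\psi_Q\|^2,\qquad\tau\to\infty .
$$

Take $X=(\{x,y,x',y'\},\varnothing)$, $Y=(\varnothing,\varnothing)$, and $p=y$. The term with $q=y'$ vanishes by charge conservation. In the limit $\tau\to\infty$,

$$
\psi_0(x,y,x',y')\le G(x,y)G(x',y')+G(x,y')G(x',y). \tag{8}
$$

Next, fix a site $x_0\in A$ in the lower copy and again take $p=y$. In the following two choices, all nonzero terms carry the same factor $e^{-\tau(E_0+E_1)}\|\psi_0\|^{-2}\|\psi_1\|^{-2}$ as $\tau\to\infty$.

- For $X=(\{x,x',y\},\{x_0\})$ and $Y=(\varnothing,\varnothing)$, only $q=x,x'$ contribute. Hence $\psi_1(x,x',y)\le G(x,y)+G(x',y)$.
- For $X=(\{x\},\{x_0\})$ and $Y=(\{x',y\},\varnothing)$, only $q=x',x_0$ contribute. Hence $G(x',y)\le\psi_1(x,x',y)+G(x,y)$.

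Together, they give

$$
|\psi_1(x,x',y)-G(x',y)|\le G(x,y),\qquad x\ne x'. \tag{9}
$$

### Equation for a particle

Put $S=\{x\}$ in (5). There are $M-z$ bonds that avoid $x$, and $-E_1=tMg-\omega_+$. Therefore,

$$
\delta-\omega_+=t\sum_{\langle x'y\rangle,\ x'\ne x}\big[\psi_1(x,x',y)-g\big]-ztg . \tag{10}
$$

By (9), the sum does not exceed $z\Gamma-zg$. Thus

$$
\omega_+\ge\tilde\delta-zt\Gamma,\qquad\tilde\delta=\delta+2ztg . \tag{11}
$$

Interchanging the roles of $A$ and $B$ gives the same bound for $\omega_-$. It remains to bound $\Gamma$ from above.

### Equation for a pair

Put $S=\{x,y\}$ in (5) and apply (8). Let $c_{xy}=1$ for neighbors and $c_{xy}=0$ otherwise. Then

$$
(2\delta+tMg)\,G(x,y)\le tc_{xy}+t\sum_{x'\ne x,\ y'\ne y}c_{x'y'}\big[g\,G(x,y)+G(x,y')G(x',y)\big].
$$

The number of bonds that avoid both $x$ and $y$ is $M-2z+c_{xy}$, so the terms proportional to $M$ cancel. In the second part of the sum, inclusion–exclusion gives

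$$
\sum_{x'\ne x,\ y'\ne y}c_{x'y'}G(x,y')G(x',y)=\sum_{x',y'}c_{x'y'}G(x,y')G(x',y)-2zg\,G(x,y)+c_{xy}g^2 .
$$

Since $c_{xy}G(x,y)=c_{xy}g$, we arrive at

$$
2\tilde\delta\,G(x,y)\le t(1+2g^2)c_{xy}+t\sum_{x',y'}c_{x'y'}G(x,y')G(x',y).
$$

Summation over $y$ yields the closed inequality

$$
2\tilde\delta\,\Gamma\le zt(1+2g^2)+zt\,\Gamma^2 .
$$

Equivalently,

$$
(\tilde\delta-zt\Gamma)^2\ge R(g), \tag{12}
$$

where

$$
R(g)=\tilde\delta^{\,2}-z^2t^2(1+2g^2)=\delta^2-z^2t^2+4zt\delta g+2z^2t^2g^2 . \tag{13}
$$

The function $R$ increases with $g\ge0$. By (6), we therefore need only an upper bound on $E_0$.

### Ground-state energy

Take the trial vector $\chi=e^{\alpha K^+}|\varnothing\rangle$ with $\alpha>0$. Its components are $\chi(S)=\alpha^{|S|/2}m(S)$, where $m(S)$ is the number of partitions of $S$ into bonds. Denote normalized averages in this state by $\langle\dots\rangle_\chi$. For a bond $e=\langle xy\rangle$, put $P_e=\langle a_xa_y\rangle_\chi$, and let $P$ be the mean of $P_e$ over the bonds.

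The identity $K^+\chi=\partial_\alpha\chi=\mathcal N\chi/(2\alpha)$ gives

$$
\langle\mathcal N\rangle_\chi=2\alpha MP,\qquad\langle H_0\rangle_\chi=-2MP\,(t-\delta\alpha).
$$

If $e\cap S=\varnothing$, then $\chi(S\cup e)\ge\alpha\chi(S)$. Multiplying this inequality by $\chi(S)$ or by $\chi(S\cup e)$ and summing over such $S$, we find

$$
P_e\ge\alpha\langle(1-\nu_x)(1-\nu_y)\rangle_\chi,\qquad\langle\nu_x\nu_y\rangle_\chi\ge\alpha P_e .
$$

Averaging over the bonds gives $P\ge\alpha(1-2z\alpha P+\alpha P)$, that is,

$$
P\ge\frac{\alpha}{1+(2z-1)\alpha^2}.
$$

Choose $\alpha=g_0$, where

$$
g_0=\frac{t}{\delta+\sqrt{\delta^2+(2z-1)t^2}},\qquad 2\delta g_0=t\,[1-(2z-1)g_0^2]. \tag{14}
$$

Then $2(t-\delta g_0)=t[1+(2z-1)g_0^2]$, so that $E_0\le\langle H_0\rangle_\chi\le-tMg_0$. By (6), this means

$$
g\ge g_0 .
$$

Consequently, $R(g)\ge R(g_0)\equiv\omega_*^2$. Eliminating $\delta g_0$, and then $\delta$, by means of (14), we obtain

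$$
\omega_*^2=\delta^2-z(z-2)t^2-2z(z-1)t^2g_0^2=\frac{t^2(1+g_0^2)\,[1-(4z^2-4z-1)g_0^2]}{4g_0^2}. \tag{15}
$$

Since $g_0$ decreases with $\delta$, this quantity is positive exactly when

$$
\delta>\delta_*=\frac{z(2z-3)}{\sqrt{4z^2-4z-1}}\;t . \tag{16}
$$

Note that $\delta_*<(z-1)t$, because $(z-1)^2(4z^2-4z-1)-z^2(2z-3)^2=2z^2-2z-1>0$.

### Choice of the root

Inequality (12) leaves the sign of $\tilde\delta-zt\Gamma$ open. Assume (16), fix $\Lambda$ and $\delta$, and increase the transfer integral from zero to $t$. Condition (16) holds along the whole path.

The lowest level of the sector $Q=0$ is nondegenerate along the path, including the starting point, where its eigenvector is $|\varnothing\rangle$. The component of this eigenvector on $|\varnothing\rangle$ never vanishes. Hence $g$ and $\Gamma$ vary continuously.

The quantity $\tilde\delta-zt\Gamma$ starts at $\delta>0$, and it cannot pass through zero because of (12) and (15). Therefore,

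$$
\tilde\delta-zt\Gamma\ge\sqrt{R(g)} . \tag{17}
$$

Combining (6), (11), and (17), we obtain the main estimate.

**Theorem 1.** *On every lattice described in Section 2, and for every $\delta>\delta_*$,*

$$
\omega_\pm\ge\sqrt{\delta^2-z^2t^2+8\delta u+8u^2}\ \ge\ \omega_*>0, \tag{18}
$$

*where $\omega_*$ and $\delta_*$ are given by (14)–(16) and do not depend on the lattice size.*

## 4. Spectrum of Excitations. Gap in the One-Particle Spectral Density

### Other excited states

To identify the ground state of $H$, we must also control the sectors with $|Q|\ge2$ and the excited states with $Q=0$. Both follow from (7).

1) *Charged states.* Take configurations $S_1$ and $S_2$ that have charges $Q+1$ and $Q-1$ and differ at two sites. Put $X=(S_1,S_1)$ and $Y=(S_2,S_2)$, with $p$ in the upper copy. Only the two lower values of $q$ contribute, and in these terms both factors belong to the sector $Q$. Hence $F(X)F(Y)\le2e^{-2\tau E_Q}$. The limit $\tau\to\infty$ gives

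$$
E_{Q+1}+E_{Q-1}\ge2E_Q .
$$

Convexity of this kind was obtained by a different method in work [18]. Together with (18), it implies

$$
E_Q-E_0\ge|Q|\,\omega_* . \tag{19}
$$

2) *Neutral states.* The argument is analogous to the exclusion of even bound states by correlation inequalities in field theory [19]. Let $\varphi$ be a real eigenvector of $H_0$ with $Q=0$ and energy $E_\varphi$, orthogonal to $\psi_0$. The ratio $\varphi/\psi_0$ is not constant. Thus there are two configurations related by a single hop, $S_1\triangle S_2=\{p,p'\}$, for which

$$
D=\varphi(S_1)\psi_0(S_2)-\varphi(S_2)\psi_0(S_1)\ne0 .
$$

Apply (7) to $X=(S_1,S_1')$ and $Y=(S_2,S_2')$, where $S_1'$ and $S_2'$ are arbitrary neutral configurations. The term $q=p'$ interchanges $S_1$ and $S_2$. Every other nonzero term has one factor of charge $+1$ and one of charge $-1$. The same holds with $S_1\leftrightarrow S_2$, so that

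$$
|F(S_1,S_1')F(S_2,S_2')-F(S_2,S_1')F(S_1,S_2')|\le|\Lambda|\,e^{-\tau(E_1+E_{-1})} .
$$

Multiply the difference by $\varphi(S_1')\psi_0(S_2')$ and sum over $S_1'$ and $S_2'$. This gives $|D|\,e^{-\tau(E_\varphi+E_0)}\le Ce^{-\tau(E_1+E_{-1})}$, with $C$ independent of $\tau$. Therefore,

$$
E_\varphi-E_0\ge\omega_++\omega_-\ge2\omega_* . \tag{20}
$$

For $|h|<\omega_*$, inequalities (19) and (20) show that the normalized vector $|0\rangle\propto\psi_0$ is the only ground state of $H=H_0+hQ$. At $T=0$, the spectral density of the commutator Green's function $\langle\langle b_i|b_i^+\rangle\rangle$ then consists of two families of peaks:

- peaks of weight $|\langle n|b_i^+|0\rangle|^2$ at $\hbar\omega=h+(E^{(n)}-E_0)$;
- peaks of weight $-|\langle n|b_i|0\rangle|^2$ at $\hbar\omega=h-(E^{(n)}-E_0)$.

Here $|n\rangle$ and $E^{(n)}$ are the eigenvectors and levels of $H_0$ with $Q=1$ and $Q=-1$, respectively. The peaks at $h+\omega_+$ and $h-\omega_-$ have nonzero weights, because $\psi_0$ and $\psi_{\pm1}$ are positive. Thus $\Delta\varepsilon$ is exactly the gap in the spectral density.

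**Theorem 2.** *Let $\delta>\delta_*$ and $|h|<\omega_*$. Then $H$ has a unique ground state, which is half filled, and all other levels lie at least $\omega_*-|h|$ above it. At $T=0$, the spectral densities of both sublattices vanish for $|\hbar\omega-h|<\omega_*$.*

For bounded finite-range interactions, a unique ground state with a size-independent gap has exponentially decaying truncated correlations, uniformly in the size [20]. Since $\langle b_i\rangle=0$, the function $\langle b_i^+b_j\rangle$ decays exponentially. The whole region of Theorem 2 therefore belongs to the normal phase and has no condensate.

### Accuracy of the bound

We now bound $\omega_\pm$ from above. Let $\delta\ge2zt$ and $\eta=t/(2\delta)$. All constants in the $O$-symbols below depend only on $z$.

Each hopping term has norm $t$, so (6) gives $g\le1$. By (13) and (17),

$$
zg\le\Gamma\le\frac{zt(1+2g^2)}{\tilde\delta+\sqrt{R(g)}}\le\frac{zt(1+2g^2)}{\delta+\omega_*}.
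$$

First, this shows that $g=O(\eta)$. Since $\omega_*=\delta\,[1-O(\eta^2)]$, it then shows that

$$
\Gamma\le z\eta+O(\eta^3). \tag{21}
$$

Let $S=\{x,x',y\}$, where $x$ and $x'$ are both neighbors of $y$, and let $e=\langle x''y''\rangle$ be a bond disjoint from $S$. Apply (7) with $X=(S,\{x_0\})$, $Y=(e,\varnothing)$, and $p=y''$. Only $q=x'',y,x_0$ contribute, and the limit $\tau\to\infty$ gives

$$
g\,\psi_1(S)\le\psi_1(S\cup e)+\psi_1(x,x',y'')\,G(x'',y)+\psi_0(x,y,x',y'').
$$

By (8) and (9), the last two terms together do not exceed

$$
[G(x,y'')+G(x',y'')]\,[G(x'',y)+g].
$$

The sum of this expression over $e$ is at most $2\Gamma(\Gamma+zg)\le4\Gamma^2$. Exactly $3z-2$ bonds touch $S$, and two of them lie inside $S$. Equation (5) therefore yields

$$
[3\delta-\omega_++(3z-2)tg]\,\psi_1(S)\ge2t(1-2\Gamma^2).
$$

By Theorem 1, the bracket is at most $2\delta[1+O(\eta^2)]$. Hence the minimum $\Psi$ of $\psi_1(S)$ over such triples satisfies $\Psi\ge2\eta-O(\eta^3)$.

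Now return to (10). The $z(z-1)$ terms in which $y$ is a neighbor of $x$ are each at least $\Psi-g$. By (9), the other terms add up to at least $-z(\Gamma-zg)$. Using (21), we find

$$
\delta-\omega_+\ge zt\,[(z-1)\Psi-\Gamma]\ge z(z-2)\,t\eta-O(t\eta^3).
$$

The same argument applies to $\omega_-$. Comparison with the expansion of (15) gives the following statement.

**Theorem 3.** *For $\delta\ge2zt$, uniformly in the lattice size,*

$$
0\le\omega_\pm-\omega_*\le C_z\frac{t^4}{\delta^3},\qquad\Delta\varepsilon=2\delta-\frac{z(z-2)t^2}{\delta}+O\Big(\frac{t^4}{\delta^3}\Big). \tag{22}
$$

*In particular, the coefficient $z(z-2)$ in (15) cannot be reduced.*

For hypercubic lattices, the $t^2$ term agrees with the series of work [9]. Formula (1) has $z^2$ in place of $z(z-2)$.

### Honeycomb lattice and comparison with earlier results

For $z=3$, formulas (15), (16), and (18) become

$$
\Delta\varepsilon\ge2\sqrt{\delta^2-3t^2-\frac{12t^4}{(\delta+\sqrt{\delta^2+5t^2})^2}},\qquad\delta>\frac{9t}{\sqrt{23}}\approx0.313\,J(0). \tag{23}
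$$

At the RPA critical point $\delta=3t=J(0)/2$, this gives

$$
\Delta\varepsilon\ge2t\sqrt{6-\frac{12}{(3+\sqrt{14})^2}}>4.78\,t>0.79\,J(0).
$$

The gap thus keeps more than 79% of its atomic value $2\delta$ at the point where formula (1) vanishes.

To compare with (2), we use the energy estimate of work [10] (Lemma 2 there), which in our units reads

$$
2u\le\sqrt{\delta^2+z(z+2)t^2/4}-\delta .
$$

It shows that the right-hand side of (2) can be positive only for $\delta/t>z-(z+2)/16$. The threshold values of $\delta/t$ are as follows.

| Lattice | RPA | Criterion (2) requires | $\delta_*/t$, rounded up | Monte Carlo [8, 9] |
|---|---|---|---|---|
| honeycomb | 3 | not treated in [10] | 1.877 | – |
| square | 4 | $>3.625$ | 2.918 | $\approx1.98$ |
| cubic | 6 | $>5.5$ | 4.951 | $\approx4.17$ |

On the square and cubic lattices, the first inequality in (18) is also stronger than (2) wherever the latter applies. Indeed, if $\delta+u>zt$, then

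$$
\delta^2-z^2t^2+8\delta u+8u^2>(\delta+u)^2-z^2t^2>(\delta+u-zt)^2 .
$$

At large $\delta$, the error of (2) is of order $t$, whereas that of (18) is at most of order $t^4/\delta^3$.

## 5. Conclusions

A closed-form lower bound has been proved for the zero-temperature gap of hard-core bosons on a lattice with two nonequivalent sublattices. For the graphene-type lattice, it has the following consequences.

- The half-filled normal phase exists for all $\delta>9t/\sqrt{23}\approx0.313\,J(0)$ and $|h|<\omega_*$. This region strictly contains the one given by the RPA, which ends at $\delta=0.5\,J(0)$.
- The gapless linear spectrum found in the RPA at $h=0$ and $\delta=J(0)/2$ does not occur at that point. The exact gap there exceeds $0.79\,J(0)$.
- The leading reduction of the gap by hopping is $3t^2/\delta$, one third of the RPA value. The bound reproduces this term exactly.

The results concern $T=0$ and the band edges, not the dispersion inside the bands. The value $\delta_*$ is an upper bound on the transition point and is not claimed to be exact. For example, the infinite chain has $\Delta\varepsilon=2\delta$ for every $\delta>0$ [9], while (16) gives $\delta_*=2t/\sqrt7$. This suggests that the term $2z(z-1)t^2g_0^2$ in (15) can be dropped, which would extend the honeycomb region to $\delta>\sqrt3\,t$. We have not proved this.

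## APPENDIX A. Exchange Inequality for the Propagator

We first prove (7) with configurations labeled by the sites occupied by bosons. Up to a positive constant factor, which cancels in (7),

$$
e^{-\tau H_0}=\lim_{m\to\infty}\Big[\prod_ie^{-\tau v_in_i/m}\prod_{(i,j)}\Big(1+\frac{\tau t}{m}\,b_i^+b_j\Big)\Big]^m . \tag{A1}
$$

Here $v_i=\delta$ on $A$, $v_i=-\delta$ on $B$, and $(i,j)$ runs over ordered pairs of neighbors. It suffices to prove (7) for a finite product $U_r\cdots U_1$ of the elementary factors in (A1).

For each site $i$ and each $k=1,\dots,r$, introduce two vertices $i_k^{\rm in}$ and $i_k^{\rm out}$. Connect them by the following edges.

1. Join $i_k^{\rm in}$ to $i_k^{\rm out}$. The weight is $e^{-\tau v_i/m}$ if $U_k$ is the diagonal factor at site $i$, and 1 otherwise.
2. If $U_k=1+(\tau t/m)b_i^+b_j$, join $j_k^{\rm in}$ to $i_k^{\rm out}$ with weight $\tau t/m$.
3. For $k<r$, join $i_k^{\rm out}$ to $i_{k+1}^{\rm in}$ with weight 1.

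The vertices $i_r^{\rm out}$ and $i_1^{\rm in}$ form the upper and lower copies of $\Lambda$. Given $X=(S,S')$, delete those of them that do not belong to $X$, and consider the perfect matchings of the remaining graph.

Interpret a chosen edge of type 3 as an empty site between two consecutive factors. Once these edges are fixed, the remaining input vertices of each $U_k$ must be matched to its remaining output vertices. The total weight of such matchings is the corresponding matrix element of $U_k$. Summing over the intermediate configurations shows that the total weight of all perfect matchings is $\langle S|U_r\cdots U_1|S'\rangle$.

Now superimpose a matching for $X$ and a matching for $Y$. Each vertex of $X\triangle Y$ has degree one, and every other vertex has degree zero or two. The superposition therefore consists of doubled edges, alternating cycles, and alternating paths whose ends are the points of $X\triangle Y$.

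The path starting at $p$ ends at some $q\ne p$. Exchange the edges of the two matchings along this path. The result is a matching for $X\triangle\{p,q\}$ and a matching for $Y\triangle\{p,q\}$, with the same product of weights. Repeating the operation restores the original pair, so the map is injective. All weights are nonnegative, and summation gives (7).

Finally, the labels of Section 2 are obtained by complementing the occupations on $B$ in both copies. This operation preserves $X\triangle Y$ and commutes with taking the symmetric difference with $\{p,q\}$. Hence (7) holds for those labels as well.
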